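\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\newtheorem{qn}[thm]{Question}

\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ii}{\mathbf i}

\title[Crystal intervals, spheres and balls]{The Lie algebras whose crystal intervals are all spheres or balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every open interval in every highest weight crystal of a semisimple Lie algebra has the homotopy type of a sphere or a ball if and only if each simple factor has type $A_1$, $A_2$ or $B_2$. For each simple Lie algebra other than these and $\mathfrak{sl}_4$, the M\"obius function of its crystals grows exponentially with the length of the interval. Both results extend to symmetrizable Kac--Moody algebras, apart from two affine types.
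\end{abstract}

\maketitle

\section{Introduction}

Bj\"orner and Greene asked why the M\"obius function of a poset is so often confined to the values $0,\pm1$. Hersh and M\'esz\'aros responded in \cite{HM} with $SB$-labelings, a notion suggested by the edge colors of crystal graphs. For the crystals themselves, the problem takes the following form.

\begin{qn}\label{main-question}
For which Lie algebras $\g$ does every interval in every crystal $B(\lambda)$ have M\"obius function $0$, $1$ or $-1$? How large can the M\"obius function be for the remaining $\g$?
\end{qn}

This paper answers the first part for all semisimple Lie algebras. By Theorem~\ref{classification}, the property holds exactly when each simple factor has type $A_1$, $A_2$ or $B_2$, and in that case every open interval is contractible or homotopy equivalent to a sphere. For the second part, Theorem~\ref{growth} shows that in each fixed simple type other than these and $A_3$, the largest value of $|\mu|$ on intervals of length at most $\ell$ is exponential in $\ell$. This happens already for semistandard tableaux with entries at most $5$. In type $G_2$, every binomial coefficient is a value of $|\mu|$.

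Earlier work concerns special intervals, or lets the rank vary. Hersh and Lenart \cite{HL} proved that intervals starting at the highest weight element are spheres or balls. They first expected $\mu$ to be $0$ or $\pm1$ on all intervals, but found the value $2$ in type $A$, and obtained arbitrarily large values in type $A_n$ with $n$ growing. Lynch \cite{Ly} proved in the classical types that $\mu\in\{0,\pm1\}$ on any interval all of whose relations follow from those of Stembridge \cite{Stembridge} and Sternberg \cite{Sternberg}. Crystals of type $A_2$ are lattices by work of Danilov, Karzanov and Koshevoy \cite{DKK1}; see also \cite{DW}.

None of this settles type $B_2$. These crystals need not be lattices \cite{Ly}, so $SB$-labelings do not apply, and they contain intervals that violate Lynch's hypothesis. They have the sphere or ball property for a different reason. In a lattice with an $SB$-labeling, a spherical interval with $d$ atoms has dimension $d-2$. In type $B_2$, intervals with two atoms produce spheres of every dimension.

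Our arguments cover symmetrizable Kac--Moody algebras as well, but they leave some cases open. We do not decide the first part of Question~\ref{main-question} in type $A_1^{(1)}$. We also do not decide whether $\mu$ is bounded in types $A_3$ and $A_2^{(1)}$, where it takes the value $2$.

Section~\ref{background} collects the results we quote. Section~\ref{tools} replaces crystals by explicit posets on $\Z^N$ and gives a criterion for intervals to be spheres or balls. Section~\ref{B2} verifies this criterion in type $B_2$. Section~\ref{hilbert} expresses the reciprocals of certain Hilbert series in terms of the M\"obius function of a crystal. Section~\ref{applications} derives the growth theorem and the classification.

\section{Background}\label{background}

All intervals in our posets are finite. We write $x\prec y$ for a cover relation, and $F(x)=\{y: y\ge x\}$ for a {\bf principal filter}. The {\bf order complex} $\Delta(u,v)$ has the chains of the open interval $(u,v)$ as its faces. Its reduced Euler characteristic is the {\bf M\"obius function} $\mu(u,v)$. The empty complex counts as the sphere $S^{-1}$, and we set $\mu(x,y)=0$ when $x\not\le y$. We will use the next theorem and its order dual.

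\begin{thm}[Rota \cite{Rota}]\label{rota}
Let $Q$ be a subposet of a finite poset $P$ such that for each $y\in P$ there is a least element $\bar y$ of $Q$ with $y\le \bar y$. Then for $x\in P$ and $z\in Q$,
\[
\sum_{y:\ \bar y=z}\mu_P(x,y)=\begin{cases}\mu_Q(x,z)&\text{if }x\in Q,\\ 0&\text{otherwise.}\end{cases}
\]
\end{thm}

Let $\g$ be a symmetrizable Kac--Moody algebra with finite index set $I$, simple roots $\alpha_i$, fundamental weights $\omega_i$ and Cartan matrix $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$. For a dominant integral weight $\lambda$, the {\bf crystal} $B(\lambda)$ has a highest weight element $b_\lambda$, operators $e_i,f_i$ and string lengths $\varepsilon_i,\varphi_i$. It is a poset with cover relations $b\prec f_ib$. The same rule orders the crystal $B(\infty)$. See \cite{BS,Ka91} for this material.

A tensor product of crystals $B(\lambda_k)$ is a disjoint union of crystals $B(\lambda)$. With a suitable order of the factors, its operators are given by the {\bf bracket rule}. To apply $f_i$ to $(b_1,\dots,b_N)$, replace each $b_k$ by $\varphi_i(b_k)$ closing brackets followed by $\varepsilon_i(b_k)$ opening brackets. Read the brackets from left to right as a walk from height $0$, going up at each closing bracket and down at each opening bracket. If the maximum height is positive, then $f_i$ acts on the factor in which this maximum is first attained.

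Given a word $\ii=(i_1,\dots,i_N)$ in $I$, we call $i_k$ the {\bf color} of the position $k$. For $x\in\Z^N$ put
\[
\sigma_k(x)=x_k+\sum_{l>k}a_{i_ki_l}x_l .
\]
Call $k$ {\bf active} at $x$ if it is the first of the positions of color $i_k$ at which $\sigma_k(x)$ is largest. Let $\delta_k$ be the $k$-th unit vector.

\begin{thm}[Kashiwara \cite{Ka91,Ka93}; see \cite{NZ,Na} for this form]\label{kashiwara}
\hfill
\begin{enumerate}
\item There is an injection $B(\lambda)\to B(\infty)$ that commutes with every $e_i$.
\item If $\g$ has finite type and $\ii$ is a reduced word for the longest element of the Weyl group, there is an injection $\Psi:B(\infty)\to\Z^N$ with $\Psi(f_ib)=\Psi(b)+\delta_k$, where $k$ is the position of color $i$ that is active at $\Psi(b)$.
\end{enumerate}
\end{thm}

\section{Word posets and ladders}\label{tools}

It will be convenient to apply the rule of Theorem~\ref{kashiwara} on all of $\Z^N$, and to words that need not be reduced. Related models in rank two appear in \cite{DKK1,DKK2}.

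\begin{defn}
For any word $\ii$ of length $N$, the {\bf word poset} $P(\ii)$ is the set $\Z^N$ with a cover relation $x\prec x+\delta_k$ whenever $k$ is active at $x$. If $j<k$ are consecutive positions of the same color, the {\bf gap} between them is
\[
g_j(x)=\sigma_j(x)-\sigma_k(x)=x_j+x_k+\sum_{j<l<k}a_{i_ji_l}x_l .
\]
\end{defn}

\begin{rk}\label{translation}
The gaps determine the active positions. Hence translation by a vector whose gaps all vanish is an automorphism of $P(\ii)$. If a color occurs once, its position is always active. If it occurs exactly at $j<k$, then $j$ is active when $g_j\ge0$ and $k$ is active when $g_j<0$.
\end{rk}

\begin{thm}\label{model}
\hfill
\begin{enumerate}
\item For any $\g$ and any word $\ii$, each interval of $P(\ii)$ is isomorphic to an interval of some $B(\lambda)$.
\item If $\g$ has finite type and $\ii$ is a reduced word for the longest element, then each interval of each $B(\lambda)$ is isomorphic to an interval of $P(\ii)$.
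\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{kashiwara} identifies $B(\lambda)$ with an order ideal of $B(\infty)$, and $B(\infty)$ with an order filter of $P(\ii)$. This gives (2).

For (1), fix $u\le v$ in $P(\ii)$, and let $X$ be the set of $x$ with $u_k\le x_k\le v_k$ for all $k$. Take a large integer $L$ and put $M_k=L^{N+1-k}$. If $k$ is the first position of its color, set $c_k=2M_k$. Otherwise set $c_k=g_j(M)-g_j(u)$, where $j$ is the preceding position of that color. For $x\in X$ write $m=M+x-u$. When $L$ is large enough, for all $x\in X$ and all $k$ we have
\begin{equation}\label{large}
c_k>m_k>\sum_{l>k}|a_{i_ki_l}|\,m_l .
\end{equation}
Define $b(x)=(b_1,\dots,b_N)$ by $b_k=f_{i_k}^{m_k}b_{c_k\omega_{i_k}}$. This is an element of the tensor product of the crystals $B(c_k\omega_{i_k})$.

Consider the bracket rule for a color $i$ that occurs in $\ii$. A factor of color $i$ contributes $c_k-m_k>0$ closing brackets and then $m_k$ opening brackets. Let $h_k$ be the height at its peak. Any other factor contributes $-a_{ii_k}m_k$ closing brackets and no opening ones. By \eqref{large}, the walk stays below its last peak once it has passed it. So the maximum height is positive and is first attained at one of the peaks. For consecutive positions $j<k$ of color $i$,
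\[
h_j-h_k=g_j(m)-c_k=g_j(x).
\]
Hence $f_i$ acts on the factor whose position is active at $x$. Thus, for $x$ and $x+\delta_k$ in $X$, we have $x\prec x+\delta_k$ if and only if $b(x)\prec b(x+\delta_k)$.

Finally, the weights of the $k$-th factors of $b(u)$ and $b(v)$ differ by a multiple of $\alpha_{i_k}$. A saturated chain from $b(u)$ to $b(v)$ can therefore apply only $f_{i_k}$ to that factor, so it stays in $b(X)$. It follows that $[u,v]\cong[b(u),b(v)]$, and the latter interval lies in one component of the tensor product.
\end{proof}

In a lattice, two elements have a single minimal upper bound. The next notion allows two of them, provided that the same holds again for those two, and so on.

\begin{defn}
An order filter $U$ is a {\bf ladder} if there is a finite or infinite sequence of filters $U=U_1\supset U_2\supset\cdots$ in which each $U_r$ satisfies one of the following conditions.
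\begin{enumerate}[(i)]
\item $U_r$ is a principal filter and is the last term.
\item There are incomparable elements $a,b$ with $U_r=F(a)\cup F(b)$ and $U_{r+1}=F(a)\cap F(b)$.
\end{enumerate}
\end{defn}

\begin{thm}\label{ladder}
If $\{x:x>u\}$ is a ladder, then each $\Delta(u,v)$ is contractible or homotopy equivalent to a sphere.
\end{thm}

\begin{proof}
Let $\Delta_r$ be the order complex of $\{x\in U_r:x<v\}$, so that $\Delta_1=\Delta(u,v)$. In case (i), $\Delta_r$ is empty or a cone. In case (ii) it is empty or a cone unless $a<v$ and $b<v$. If both inequalities hold, then $\Delta_r$ is the union of two cones, with apexes $a$ and $b$, whose intersection is $\Delta_{r+1}$. It is then homotopy equivalent to the suspension of $\Delta_{r+1}$, which has fewer vertices. Therefore $\Delta_1$ is homotopy equivalent to an iterated suspension of a cone or of the empty complex.
\end{proof}

\section{Intervals in type $B_2$ are spheres or balls}\label{B2}

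In this section $a_{12}=-2$, $a_{21}=-1$ and $\ii=(1,2,1,2)$. The two gaps are
\[
g(x)=x_1-2x_2+x_3,\qquad h(x)=x_2-x_3+x_4 .
\]
The step $\delta_1$ is allowed when $g\ge0$, and $\delta_3$ when $g<0$. The step $\delta_2$ is allowed when $h\ge0$, and $\delta_4$ when $h<0$.

\begin{thm}\label{B2-theorem}
For each $u\in P(1,2,1,2)$, the filter $\{x:x>u\}$ is a ladder. Hence every open interval in every crystal of type $B_2$ is contractible or homotopy equivalent to a sphere.
\end{thm}

\begin{proof}
The second statement follows from the first by Theorems~\ref{model} and~\ref{ladder}. For the first we use the description of the order proved in Lemma~\ref{B2-order} below. It says that $x\le y$ if and only if $x_k\le y_k$ for all $k$ and the following four conditions hold.
\begin{enumerate}[(C1)]
\item If $y_2>x_2$, then $x_3\le x_2+y_4$.
\item If $y_3>x_3$, then $x_1+y_3\le 2y_2$.
\item If $y_1>x_1$, then either $x_1+y_3\ge 2y_2$, or both $x_1+y_3\ge2x_2$ and $x_1+y_4\ge x_2$.
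\item If $y_4>x_4$, then $y_3\ge y_2+y_4$, or $x_3\ge x_2+y_4$, or $y_3\ge y_4+\max(x_2,\,x_1+y_4)$.
\end{enumerate}
Let $g,h$ be the gaps of $u$, let $a,b$ be the two elements covering $u$, and put $U=F(a)\cap F(b)$. We must show that $U$ is a ladder. By Remark~\ref{translation} we may replace $u$ by any vector with the same gaps. In Cases 1--3 we exhibit $J\in U$ and check that each $y\in U$ satisfies $y\ge J$, so that $U$ is principal.

\smallskip\noindent{\it Case 1: $h<0$.}
Here $b=u+\delta_4$, and $a$ is $u+\delta_1$ or $u+\delta_3$. The element $J=a+\delta_4$ covers both. The coordinate $x_4$ enters (C1)--(C4) only through the hypothesis of (C4). So $y\ge a$ and $y_4>u_4$ imply $y\ge J$.

\smallskip\noindent{\it Case 2: $h\ge0$ and $g\ge2$.}
Take $u=(g,0,0,h)$, so that $a=(g+1,0,0,h)$ and $b=(g,1,0,h)$. The element $J=(g+1,1,0,h)$ covers both. For $x=J$, conditions (C1) and (C3) hold automatically, while (C2) and (C4) are the same as for $x=a$.

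\smallskip\noindent{\it Case 3: $h\ge0$ and $g<0$.}
Take $u=(g,0,0,h)$, so that $a=(g,0,1,h)$ and $b=(g,1,0,h)$. If $h\ge1$, let $J=(g,1,1,h)$, which covers both. If $h=0$, let $J=(g,1,2,1)$. This is reached from $a$ by the steps $\delta_4,\delta_2,\delta_3$, and from $b$ by $\delta_3,\delta_3,\delta_4$. When $h=0$, condition (C1) for $a$ gives $y_4\ge1$, and then (C4) for $b$ gives $y_3\ge2$. So in both cases $y_k\ge J_k$ for all $k$, and (C1) holds for $J$. Since $J$ and $b$ have the same first two coordinates, (C2)--(C4) for $b$ imply (C2)--(C4) for $J$.

\smallskip\noindent{\it Case 4: $h\ge0$ and $g\in\{0,1\}$.}
Put $n=g+h$ and take $u=(0,0,g,n)$, so that $a=(1,0,g,n)$ and $b=(0,1,g,n)$. Suppose that $y$ is at least $a$ and $b$ in each coordinate. Condition (C2) for $a$ says that $y_3\le2y_2-1$. Given this, (C3) for $b$ says that $y_3\ge2$ and $y_4\ge1$. Condition (C4) for $a$ says that $y_3\ge2y_4+1$ if $y_4>n$, because its first alternative implies its third and its second is false. The other conditions follow from these. Thus $U$ consists of the $y$ with
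\[
y_1\ge1,\qquad 2\le y_3\le2y_2-1,\qquad y_4\ge\max(n,1),
\]
and with $y_3\ge2y_4+1$ whenever $y_4>n$.

If $n=0$, then $J=(1,2,3,1)$ lies in $U$. Each $y\in U$ satisfies $3\le 2y_4+1\le y_3\le 2y_2-1$, which gives (C1)--(C4) for $x=J$. So $U=F(J)$.

Now let $n\ge1$. For $r\ge2$ let $U_r$ consist of the $y$ with
\[
y_1\ge r-1,\qquad r\le y_3\le2y_2-r+1,\qquad y_4\ge n,
\]
and with $y_3\ge2y_4+r-1$ whenever $y_4>n$. Then $U=U_2$. Put
\[
K_r=(r-1,r,r,n),\qquad L_r=(r,r,r,n).
\]
For $x=K_r$ and for $x=L_r$, condition (C1) is automatic, and (C4) again reduces to its third alternative. Condition (C3) is automatic for $L_r$. For $K_r$ it says that $y_1\ge r$ implies $y_3>r$. Therefore
\[
F(K_r)=\{y\in U_r:\ y_1=r-1\text{ or }y_3>r\},
\]
while $F(L_r)$ consists of the $y$ with
\[
y_1\ge r,\qquad r\le y_3\le2y_2-r,\qquad y_4\ge n,
\]
and with $y_3\ge2y_4+r$ whenever $y_4>n$. In particular $K_r$ and $L_r$ are incomparable, and $F(L_r)\subseteq U_r$. An element of $U_r$ outside $F(K_r)$ has $y_1\ge r$ and $y_3=r$. It must then have $y_2\ge r$ and $y_4=n$, so it lies in $F(L_r)$. Hence
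\[
F(K_r)\cup F(L_r)=U_r,\qquad F(K_r)\cap F(L_r)=U_{r+1},
\]
and $U$ is a ladder.
\end{proof}

\begin{lem}\label{B2-order}
Let $x,y\in\Z^4$ satisfy $x_k\le y_k$ for all $k$. Then $x\le y$ in $P(1,2,1,2)$ if and only if {\rm (C1)--(C4)} hold.
\end{lem}

\begin{proof}
The second and third coordinates of a saturated chain from $x$ to $y$ trace a lattice path from $(x_2,x_3)$ to $(y_2,y_3)$, in which $\delta_2$ is horizontal and $\delta_3$ is vertical. Put
\[
G(s,t)=x_1+t-2s,\qquad H(s,t)=y_4+s-t .
\]
Consider an element of the chain lying over $(s,t)$, with $j$ steps $\delta_1$ behind it and $l$ steps $\delta_4$ ahead of it. Its gaps are $g=G+j$ and $h=H-l$. We claim that a lattice path comes from a saturated chain if and only if it has the following two properties.
\begin{enumerate}[(a)]
\item Each vertical step starts at a point with $G<0$, and each horizontal step starts at a point with $H\ge0$.
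\item If $y_1>x_1$, some point has $G\ge0$. If $y_4>x_4$, some point has $H\le0$.
\end{enumerate}
Necessity of (a) is clear. For (b), look at the first step $\delta_1$ and the last step $\delta_4$.

Conversely, take a path satisfying (a) and (b). Insert the $j$-th step $\delta_1$ at the last point with $G\ge1-j$, where it is allowed. A vertical step preceded by exactly $j\ge1$ such insertions ends at a point with $G\le-j$. So it starts with $G+j<0$ and is allowed. Next insert the $l$-th step $\delta_4$, counted from the end, at the first point with $H\le l-1$, where it is allowed. A horizontal step followed by exactly $l\ge1$ such insertions starts at a point with $H\ge l$, so it is allowed. Since $\delta_1$ does not change $h$ and $\delta_4$ does not change $g$, the two kinds of insertion do not interfere. This proves the claim.

Property (a) implies (C1) and (C2), by considering the first horizontal step and the last vertical step. If (C1) and (C2) hold, there is a highest path with property (a). Its top point in column $s$ has height $t_s$, where $t_{y_2}=y_3$ and
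\[
t_s=\min\{\,y_3,\ \max(x_3,\,2s-x_1),\ s+y_4\,\}\qquad\text{for }x_2\le s<y_2 .
\]
As $G$ increases and $H$ decreases with $t$, it suffices to test (b) at these top points.

We have $G\ge0$ at the top of the last column when $x_1+y_3\ge2y_2$. We have it at the top of a column $s<y_2$ when $x_1+y_3\ge2s$ and $x_1+y_4\ge s$, and these inequalities are weakest for $s=x_2$. This gives (C3). Note that if $y_2=x_2$, the second alternative in (C3) implies the first.

We have $H\le0$ at the top of the last column when $y_3\ge y_2+y_4$. If this fails, we need some $s\ge x_2$ with $s+y_4\le y_3$, which forces $s<y_2$, and with either $s+y_4\le x_3$ or $s\ge x_1+y_4$. Such an $s$ exists exactly when the second or third alternative in (C4) holds.
\end{proof}

\begin{ex}
Let $u=(0,0,0,1)$ and $r\ge2$, so that $L_r=(r,r,r,1)$. The proof of Theorem~\ref{ladder} suspends the empty complex $r-1$ times, giving $\Delta(u,L_r)\simeq S^{r-2}$. By Theorem~\ref{model}, spheres of all dimensions occur in crystals of type $B_2$. The interval $[u,L_2]$ has length $6$ and a disconnected proper part. Its saturated chains are therefore not all connected by the Stembridge and Sternberg relations, which have degrees $2,4,5$ and $7$.
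\end{ex}

\section{Hilbert series and the M\"obius function of a crystal}\label{hilbert}

Now let $\g$ be arbitrary. Choose disjoint nonempty sets $S,T\subseteq I$ such that no two elements of $S$ are adjacent in the Dynkin diagram. Let $\ii$ be a word that lists $S$, then $T$, then $S$ again. Write the elements of $P(\ii)$ as $x=(p,r,q)\in\Z^S\times\Z^T\times\Z^S$, and put $w_{cj}=-a_{cj}$. There is one gap for each $c\in S$, namely
\[
g_c(x)=p_c+q_c-\sum_{j\in T}w_{cj}r_j .
\]
A coordinate $r_j$ may always be increased. The coordinate $p_c$ may be increased when $g_c\ge0$, and $q_c$ when $g_c<0$.

\begin{lem}\label{order}
Let $x=(p,r,q)$ and $x'=(p',r',q')$. Then $x\le x'$ if and only if $x'-x$ has nonnegative entries and, for each $c\in S$, the following hold.
\begin{enumerate}
\item[{\rm (P)}] If $p'_c>p_c$, then $-g_c(x)\le q'_c-q_c$.
\item[{\rm (Q)}] If $q'_c>q_c$, then $g_c(x')\le p'_c-p_c$.
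\end{enumerate}
\end{lem}

\begin{proof}
The first step in $p_c$ starts with $g_c\ge0$, and before it only steps in $q_c$ have raised $g_c$. This gives (P). The last step in $q_c$ ends with $g_c\le0$, and after it only steps in $p_c$ raise $g_c$. This gives (Q).

For the converse, we take all steps in $r$ consecutively and place the steps in $p_c,q_c$ before or after them. Different elements $c$ do not interact. If $q'_c=q_c$, take all steps in $p_c$ beforehand. If $p'_c=p_c$, take all steps in $q_c$ afterwards. Otherwise put $s=\max(0,-g_c(x))$ and $s'=\max(0,g_c(x'))$. Beforehand, take $s$ steps in $q_c$ and then all but $s'$ of the steps in $p_c$. Afterwards, take the remaining steps in $q_c$ and then $s'$ steps in $p_c$. By (P) and (Q) these numbers of steps are available, and every step is allowed.
\end{proof}

Let $\Lambda$ be the monoid of vectors with nonnegative entries and all gaps zero. By Lemma~\ref{order}, elements $z,z'\in\Lambda$ satisfy $z\le z'$ exactly when $z'-z\in\Lambda$. Consequently the M\"obius function $\mu_\Lambda$ of this subposet is given by
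\begin{equation}\label{reciprocal}
\sum_{z\in\Lambda}\mu_\Lambda(0,z)\,\mathbf t^z=\frac1{\mathcal H(\mathbf t)},\qquad\text{where}\quad \mathcal H(\mathbf t)=\sum_{z\in\Lambda}\mathbf t^z .
\end{equation}
This relation between a monoid and its {\bf Hilbert series} $\mathcal H$ is standard; see for instance \cite{PRS}. Our task is to pass from $\mu_\Lambda$ to the M\"obius function $\mu$ of $P(\ii)$.

Fix $v\in\Lambda$, and let $D$ be the subposet of $[0,v]$ on which every $g_c$ is at most $0$. For $x\in[0,v]$, obtain $x^-$ by decreasing each $p_c$ by $\max(0,g_c(x))$. For $y\in D$, obtain $y^+$ by increasing each $q_c$ by $-g_c(y)$.

\begin{thm}\label{transfer}
For each $v\in\Lambda$ we have
\[
\mu_\Lambda(0,v)=\sum\mu(x,y),
\]
summed over all $x\in[0,v]$ with $x^-=0$ and all $y\in D$ with $y^+=v$.
\end{thm}

\begin{proof}
First we show that $x^-$ is the greatest element of $D$ below $x$. Clearly $x^-\le x$. Suppose that $z\in D$ and $z\le x$. Then $g_c(x)\le p_c(x)-p_c(z)$. Indeed, this is (Q) if $q_c(x)>q_c(z)$, and otherwise it follows from $g_c(z)\le0$. So $x^--z$ has nonnegative entries. The pair $z,x^-$ inherits (P) from the pair $z,x$, and it satisfies (Q) because $g_c(x^-)\le0$. Hence $z\le x^-$. Taking $z=0$ shows that $x^-\in D$.

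Next, $y^+$ is the least element of $\Lambda$ above $y$. Clearly $y\le y^+\in\Lambda$. Suppose that $y\le z\in\Lambda$. Then $-g_c(y)\le q_c(z)-q_c(y)$. This is (P) if $p_c(z)>p_c(y)$, and otherwise it follows from $g_c(z)=0$. So $z-y^+\in\Lambda$, that is, $y^+\le z$.

Theorem~\ref{rota} and its dual now give, for $y,z\in D$ and $z'\in\Lambda\cap[0,v]$,
\begin{equation}\label{down}
\sum_{x:\ x^-=z}\mu(x,y)=\mu_D(z,y),
\end{equation}
\begin{equation}\label{up}
\sum_{y:\ y^+=z'}\mu_D(z,y)=\begin{cases}\mu_\Lambda(z,z')&\text{if }z\in\Lambda,\\0&\text{otherwise.}\end{cases}
\end{equation}
Combine these with $z=0$ and $z'=v$.
\end{proof}

When $S$ has one element we can also compute the single value $\mu(0,v)$. Let $\mathcal H_p$ be the Hilbert series of the submonoid of $\Lambda$ on which $q=0$, and let $\mathcal H_q$ be that of the submonoid on which $p=0$.

\begin{thm}\label{exact}
Suppose that $S=\{c\}$ and that every element of $T$ is adjacent to $c$. If $v\in\Lambda$ has $p(v)>0$ and $q(v)>0$, then $\mu(0,v)$ is the coefficient of $\mathbf t^v$ in
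\[
\frac{(\mathcal H_q-1)(\mathcal H_p-1)}{\mathcal H}.
\]
\end{thm}

\begin{proof}
Write $g=g_c$. Let $a=(1,0,0)$ and $v'=v-(0,0,1)$. By Lemma~\ref{order}, both lie in $(0,v)$.

We claim that a nonzero $x\in[0,v]$ fails to be above $a$ exactly when $x^-\ne0$ and $p(x^-)=0$. If $p(x^-)>0$, then $a\le x$ by Lemma~\ref{order}. If $x^-=0$, then $x$ is a multiple of $a$, so $a\le x$. In the remaining case, either $p(x)=0$ or $p(x)=g(x)>0$. In the latter event $q(x)=\sum_jw_{cj}r_j(x)>0$, so (Q) fails for the pair $a,x$. This proves the claim. The sums of $\mu(x,v)$ over $[0,v]$ and over $[a,v]$ both vanish. Subtracting them and using \eqref{down} gives
\[
\mu(0,v)=-\sum\mu_D(z,v),
\]
summed over the nonzero $z\in D$ with $p(z)=0$.

Similarly, an element $y\ne v$ of $D$ fails to be below $v'$ exactly when $y^+\ne v$ and $q(y^+)=q(v)$. If $q(y^+)<q(v)$ or $y^+=v$, then $y\le v'$ by Lemma~\ref{order}. Otherwise $v-y^+$ is a nonzero element of $\Lambda$ with $q=0$. Then $p(v)>p(y)$, and (P) fails for the pair $y,v'$. Each $z$ in the sum above differs from $v$ and $v'$, since $p(z)=0$. So the sums of $\mu_D(z,y)$ over $y\le v$ and over $y\le v'$ both vanish. Subtracting them and using \eqref{up}, we obtain
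\[
\mu(0,v)=\sum\mu_\Lambda(z,z'),
\]
summed over all $z,z'\in\Lambda\cap[0,v]$ with $z\ne0$, $p(z)=0$, $z'\ne v$ and $q(v-z')=0$. Since $\mu_\Lambda(z,z')=\mu_\Lambda(0,z'-z)$, the result follows from \eqref{reciprocal}.
\end{proof}

\section{Applications}\label{applications}

We begin with two explicit computations. By Theorem~\ref{model}, each value obtained occurs in a crystal $B(\lambda)$.

\begin{ex}\label{two}
Suppose that a node $c$ has two neighbors $j,j'$ with $w_{cj}=w_{cj'}=1$, as happens in types $A_3$ and $A_2^{(1)}$. Take $S=\{c\}$, $T=\{j,j'\}$ and $v=(1,(1,1),1)$. In the last sum in the proof of Theorem~\ref{exact}, both $z$ and $z'$ range over the same two incomparable elements $(0,(1,0),1)$ and $(0,(0,1),1)$. So $\mu(0,v)=2$. In type $A$ this recovers the value found in \cite{HL}.
\end{ex}

\begin{cor}
For all $m,n\ge0$, some interval in a crystal of type $G_2$ has M\"obius function $(-1)^{m+n}\binom{m+n}{m}$. In particular, every nonnegative integer is a value of $|\mu|$ in type $G_2$.
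\end{cor}

\begin{proof}
Take $S=\{c\}$ and $T=\{j\}$ with $w_{cj}=3$. Then $\Lambda$ consists of the nonnegative $(p,r,q)$ with $p+q=3r$. Put $X_k=\mathbf t^{(k,1,3-k)}$. Sorting by the residue of $p$ modulo $3$ gives
\[
\mathcal H=\frac{1+X_1+X_2}{(1-X_0)(1-X_3)},\qquad \mathcal H_q=\frac1{1-X_0},\qquad \mathcal H_p=\frac1{1-X_3}.
\]
So the series in Theorem~\ref{exact} is $X_0X_3/(1+X_1+X_2)$. The monomials $X_0X_3X_1^mX_2^n$ are distinct and have the stated coefficients. The value $0$ occurs on any three-element chain interval.
\end{proof}

Let $M_\g(\ell)$ be the maximum of $|\mu(u,v)|$ over all intervals of length at most $\ell$ in all crystals $B(\lambda)$ of $\g$. Such an interval has at most $|I|^\ell$ maximal chains, so $M_\g(\ell)\le(2|I|)^\ell$. We now show that exponential growth does occur for nearly every $\g$.

\begin{thm}\label{growth}
Suppose that the Dynkin diagram of $\g$ is connected and is not of type $A_1$, $A_2$, $B_2$, $A_3$, $A_1^{(1)}$ or $A_2^{(1)}$. Then there is $\gamma>1$ such that $M_\g(\ell)\ge\gamma^\ell$ for all large $\ell$.
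\end{thm}

\begin{proof}
Given $S$ and $T$, grade $\Lambda$ by $|r|=\sum_jr_j$. The Hilbert series specializes to
\[
\mathcal H(t)=\sum_{r\in\N^T}t^{|r|}\prod_{c\in S}\Big(1+\sum_{j\in T}w_{cj}r_j\Big).
\]
Lemma~\ref{zero} below provides $S$ and $T$ such that $\mathcal H$ is rational and has exactly one zero $t_0$ in the open unit disc, this zero being simple. The coefficient of $t^n$ in $1/\mathcal H(t)$ is then asymptotic to a nonzero constant times $t_0^{-n}$.

By \eqref{reciprocal}, this coefficient is the sum of $\mu_\Lambda(0,v)$ over the $v\in\Lambda$ of degree $n$. The entries of such a $v$ sum to at most $Cn$, for an integer $C$ independent of $n$. So the number of such $v$, and the size of each $[0,v]$, are bounded by polynomials in $n$. By Theorem~\ref{transfer}, the coefficient is a sum of polynomially many values $\mu(x,y)$ on intervals of length at most $Cn$. By Theorem~\ref{model}, each of them has absolute value at most $M_\g(Cn)$. Hence $M_\g(Cn)$ is at least $|t_0|^{-n}$ divided by a polynomial in $n$. Since $M_\g$ is nondecreasing, any $\gamma$ with $1<\gamma<|t_0|^{-1/C}$ will do.
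\end{proof}

\begin{lem}\label{zero}
For $\g$ as in Theorem~\ref{growth}, one can choose $S$ and $T$ so that $\mathcal H(t)$ is a rational function with exactly one zero in the open unit disc, and this zero is simple.
\end{lem}

\begin{proof}
For $c\in I$ put $W_c=\sum_{j\ne c}|a_{cj}|$. If some $W_c\ge3$, take $S=\{c\}$ and let $T$ be the set of neighbors of $c$. Then
\[
\mathcal H(t)=\frac{1+(W_c-1)t}{(1-t)^{|T|+1}} .
\]

Now suppose that every $W_c\le2$. The diagram is then a path or a cycle, and $|a_{cj}|=2$ with $j\ne c$ is possible only when $c$ is an end of a path. The rank is at least $3$, since otherwise the type is $A_1$, $A_2$, $B_2$ or $A_1^{(1)}$.

Suppose that an end $c$ has $w_{cj}=2$. Let $c'$ be the other neighbor of $j$, and take $S=\{c,c'\}$ and $T=\{j\}$. According as $w_{c'j}$ is $1$ or $2$, the series $\mathcal H(t)$ is
\[
\sum_{n\ge0}(2n+1)(n+1)t^n=\frac{1+3t}{(1-t)^3}\quad\text{or}\quad\sum_{n\ge0}(2n+1)^2t^n=\frac{1+6t+t^2}{(1-t)^3}.
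\]

The remaining types are $A_k$ with $k\ge4$ and $A_k^{(1)}$ with $k\ge3$. Label four consecutive nodes $1,2,3,4$, and take $S=\{2,4\}$ and $T=\{1,3\}$. If $1$ and $4$ are not adjacent, then
\[
\mathcal H(t)=\sum_{n\ge0}\frac{(n+1)^2(n+2)}2\,t^n=\frac{1+2t}{(1-t)^4}.
\]
If they are adjacent, the type is $A_3^{(1)}$ and
\[
\mathcal H(t)=\sum_{n\ge0}(n+1)^3t^n=\frac{1+4t+t^2}{(1-t)^4}.
\]
Each of these numerators has exactly one root in the open unit disc, and that root is simple.
\end{proof}

We can now put the positive and negative results together.

\begin{thm}\label{classification}
Let $\g$ be a semisimple Lie algebra or, more generally, a symmetrizable Kac--Moody algebra with no component of type $A_1^{(1)}$. The following are equivalent.
\begin{enumerate}
\item Every open interval in every crystal $B(\lambda)$ is contractible or homotopy equivalent to a sphere.
\item The M\"obius function of every crystal $B(\lambda)$ takes only the values $0,\pm1$.
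\item Every component of the Dynkin diagram has type $A_1$, $A_2$ or $B_2$.
\end{enumerate}
\end{thm}

\begin{proof}
Taking Euler characteristics shows that (1) implies (2). If (3) fails, then Example~\ref{two} or Theorem~\ref{growth}, applied to one component, gives an interval with $|\mu|\ge2$. So (2) implies (3).

Assume (3). Crystals of types $A_1$ and $A_2$ are lattices \cite{DKK1,DW} in which each element is covered by at most two others. Theorem~\ref{ladder} therefore applies to them. Type $B_2$ is Theorem~\ref{B2-theorem}. A crystal of $\g$ is a direct product of crystals of these types. By \cite{Walker}, the proper part of a product of two intervals of positive length is homeomorphic to the suspension of the join of their proper parts. Joins and suspensions of homotopy spheres are homotopy spheres, and a join with a contractible complex is contractible. This proves (1).
\end{proof}

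\begin{rk}
Type $A_1^{(1)}$ escapes both of our methods. It has no longest element, so Theorem~\ref{model}(2) does not apply. Its only choice of $S$ and $T$ gives $\mathcal H(t)=(1+t)/(1-t)^2$, which has no zero in the open unit disc.
\end{rk}

\end{document}
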